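\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\J}{\mathcal J}
\newcommand{\Sa}{\Sigma_{\mathfrak a}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{MTh}{Main Theorem}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE Spaces of Oriented Geodesics of\\[4pt] Symmetric Spaces of Arbitrary Rank}
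\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}: Alekseevsky, Guilfoyle and Klingenberg classified the invariant geometric structures on the space $L(M)$ of oriented geodesics when $M$ is a space form or a Riemannian symmetric space of rank one different from $\mathbb OH^2$. We extend the classification to all simply connected Riemannian symmetric spaces. If $M$ is non-flat of higher rank, the invariant symplectic structures correspond, up to equivariant diffeomorphism, to the invariant Finsler metrics on $M$. There are then no invariant pseudo-Riemannian metrics or almost (para)complex structures, even if one asks only for continuity and invariance under a lattice. For semisimple symmetric spaces of any signature we prove that $L(M)$ has an invariant metric exactly when $M$ has rank one, and we list all the structures in that case.

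\tableofcontents

\section{Introduction}

\subsection{Background}

The oriented lines of Euclidean 3-space form a complex surface \cite{Hi} with an invariant neutral K\"ahler metric \cite{GK}. Salvai \cite{S1,S2} determined the invariant metrics on the spaces of lines of $E^n$ and $H^n$. Alekseevsky, Guilfoyle and Klingenberg \cite{AGK} then classified the invariant symplectic, (para)complex, metric and (para)K\"ahler structures on the space $L(M)$ of oriented geodesics. They treat the pseudo-Riemannian space forms and the Riemannian symmetric spaces of rank one, with the exception of $\mathbb OH^2$. The structures arising from space forms are studied further in \cite{An,Ge}.

In all these cases $L(M)$ is homogeneous, and the problem concerns a single isotropy representation. For a symmetric space of higher rank there is a continuum of orbits, and the answer depends on how the regular geodesics fit together with the singular ones. Singular geodesics have served as obstructions before. Kloeckner \cite{Kl} used them to exclude differentiable Hadamard compactifications in higher rank. Carneiro and Pujals \cite{CP} showed that the geodesic flow of a compact non-positively curved locally symmetric space of higher rank is not partially hyperbolic.

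Higher rank also brings new symplectic forms. The invariant Finsler metrics of Szab\'o \cite{Sz} have the same geodesics as $M$, so each of them gives a symplectic form on $L(M)$. The relation between Finsler metrics with prescribed geodesics and symplectic forms on the space of geodesics is developed by \'Alvarez Paiva \cite{AP} and in \cite{CMS}; see \cite{AB} for Finsler metrics with the geodesics of a compact symmetric space of higher rank. The forms coming from Finsler metrics are special: the geodesics through a point form a Lagrangian submanifold, and a positivity condition holds. We shall impose neither condition.

\subsection{Main results}

Throughout, $M=G/K$ is a simply connected non-flat symmetric space of dimension $n$ and rank $r$, with transvection group $G$ and symmetric decomposition $\fg=\fk+\fp$. We assume that \emph{either $M$ is Riemannian}, possibly with a Euclidean factor, \emph{or $G$ is semisimple} and the metric is pseudo-Riemannian. For flat spaces see \cite{AGK,S1}.

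We write $L(M)$ for the set of oriented spacelike geodesics, assumed non-empty. Timelike geodesics are covered by changing the sign of the metric. Let $\Sigma=\{v\in\fp:\la v,v\ra=1\}$. If $\Sigma$ has two components we keep one, together with the corresponding half of $L(M)$. As in \cite{AGK}, structures on $L(M)$ are defined by objects on $SM=G\times_K\Sigma$ invariant under the geodesic flow. They have their usual meaning when $L(M)$ is a manifold, for instance when $M$ is a Hadamard manifold. Unless another group is named, \emph{invariant} means $G$-invariant.

A smooth $K$-invariant function $F$ on $\Sigma$, extended positively homogeneously of degree one, is an invariant Lagrangian on $M$. The differential of its Hilbert form is a 2-form $\omega_F$ on $L(M)$, and $F(v)=|v|$ gives the canonical symplectic form $\omega$. A form $\beta$ on $\Sigma$ is \emph{basic} if it is $K$-invariant and annihilated by the vectors tangent to $K$-orbits. Its pull-back to $G\times\Sigma$ then descends to a form $\hat\beta$ on $L(M)$. Finsler metrics are smooth and strongly convex, but need not be reversible.

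\begin{MTh}\label{M1}
Let $M$ be Riemannian of rank $r\ge2$, with Cartan subspace $\fa$ and Weyl group $W$.
\begin{enumerate}
\item[i)] The invariant closed 2-forms on $L(M)$ are the forms $\omega_F+\hat\beta$ with $\beta$ closed and basic. They are parametrized by a $W$-invariant smooth function on the unit sphere of $\fa$, modulo invariant linear functions, and a closed $W$-invariant 2-form on this sphere.
\item[ii)] Such a form is symplectic if and only if $F$ or $-F$ is a Finsler metric, after addition of an invariant linear function.
\item[iii)] Every invariant symplectic form is equivalent, under an equivariant diffeomorphism, to $\omega_F$ for an invariant Finsler metric $F$. This metric is unique modulo invariant linear functions.
\end{enumerate}
\end{MTh}

Non-zero invariant linear functions exist only when $M$ has a Euclidean factor. The symplectic structures thus have infinite-dimensional moduli. The other structures considered in \cite{AGK} do not exist, and this needs much less than invariance under $G$.

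\begin{MTh}\label{M2}
Let $M$ be Riemannian of rank $r\ge2$. Let $\Lambda$ be either $G$ or a discrete group of isometries of finite covolume, which may be trivial if $M$ is compact.
\begin{enumerate}
\item[i)] $L(M)$ has no continuous $\Lambda$-invariant pseudo-Riemannian metric or almost complex structure.
\item[ii)] The only continuous $\Lambda$-invariant fields of endomorphisms with $T^2=1$ are $\pm1$. In particular there is no such almost para-complex structure.
\item[iii)] If $M$ is of non-compact type and $\Lambda\subset G$, every $\Lambda$-invariant symplectic form on $L(M)$ is one of those in Main Theorem \ref{M1}.
\end{enumerate}
\end{MTh}

Part ii) says that the geodesic flow of a non-flat locally symmetric space of higher rank and finite volume preserves no continuous splitting of the contact distribution at all. This strengthens the result of \cite{CP} quoted above.

In indefinite signature, let $s$ be the largest dimension of a positive definite subspace of a Cartan subspace. For Riemannian spaces $s=r$.

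\begin{MTh}\label{M3}
Let $G$ be semisimple and let the metric have any signature.
\begin{enumerate}
\item[i)] $L(M)$ has an invariant pseudo-Riemannian metric if and only if $r=1$. For $r\ge2$ it has no invariant almost complex structure.
\item[ii)] If $s\ge2$, the invariant symplectic forms are the forms $\omega_F+\hat\beta$ with $\beta$ closed and basic and $\Hess F$ everywhere of rank $n-1$. If in addition $M$ has no negative definite factor, there is no invariant almost para-complex structure.
\item[iii)] If $r=1$, the invariant structures are those of Table \ref{tab}. In particular $L(\mathbb OH^2)$ has one symplectic form up to scale, a two-parameter family of metrics and no almost complex structure. Up to sign it has two almost para-complex structures. Exactly one is integrable, and it is para-K\"ahler.
\end{enumerate}
\end{MTh}

In the table, the \emph{type} of $M$ is the compact Riemannian space with the same complexification, and $m\ge2$. The sign $\e$ is that of the eigenvalues of the Jacobi operator on $v^\perp$, $v\in\Sigma$. The sign $\delta$ is $-$ when $n=3$ and $v^\perp$ is indefinite, and when $\fg=\mathfrak{sl}_{m+1}(\R)$; otherwise it is $+$. The columns ``2-forms'' and ``Metrics'' count the real parameters of invariant closed 2-forms and of invariant metrics. The remaining columns count, up to sign, all almost (para)complex structures, the integrable ones, and those belonging to an invariant pseudo-K\"ahler or para-K\"ahler structure.

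\begin{table}[ht]
\centering\small
\caption{Invariant structures in rank one}\label{tab}
\medskip
\begin{tabular}{|c|c||c|c|c|c|c|c|c|c|}
\hline
Type & $\e$ or $(\e,\delta)$ & 2-forms & Metrics & \multicolumn{3}{c|}{Complex} & \multicolumn{3}{c|}{Para-complex}\\
&&&& All & Int & K & All & Int & K\\ \hline\hline
$S^n$, $n\ne3$ & $+$ &1&1&1&1&1&0&0&0\\
 & $-$ &1&1&0&0&0&1&1&1\\ \hline
$S^3$ & $(+,+)$ &2&2&2&2&2&1&1&0\\
 & $(+,-)$, $(-,+)$ &2&2&2&2&1&1&1&1\\
 & $(-,-)$ &2&2&0&0&0&3&3&2\\ \hline
$\C P^m$ & $(+,+)$ &2&3&4&3&3&0&0&0\\
 & $(+,-)$ &2&3&4&1&1&0&0&0\\
 & $(-,+)$ &2&3&0&0&0&2&1&1\\
 & $(-,-)$, $m>2$ &2&3&0&0&0&6&3&3\\
 & $(-,-)$, $m=2$ &2&3&0&0&0&10&3&3\\ \hline
$\mathbb HP^m$, $\mathbb OP^2$ & $+$ &1&2&2&1&1&0&0&0\\
 & $-$ &1&2&0&0&0&2&1&1\\ \hline
\end{tabular}
\end{table}

The table is an application of the known theory of semisimple adjoint orbits \cite{APe,AM,Ko}; the main new arguments concern higher rank. The entries for $\C P^m$, $\mathbb OP^2$ and $n=3$ differ from the table in the preprint version of \cite{AGK}. We have not been able to compare them with the erratum \cite{Err}, and claim no priority for these corrections.

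Some indefinite spaces of higher rank are treated less completely. For $s=1$ the closed 2-forms are described only in the less explicit form of Proposition \ref{P:forms}. We do not classify the almost para-complex structures when $s=1$ or when there is a negative definite factor. Example \ref{E1} shows that they can exist, although by part i) they are never para-K\"ahler.

\subsection{Outline of paper}

Section 2 sets up tensor fields on $L(M)$ and determines the invariant closed 2-forms in every rank and signature. Section 3 treats Riemannian spaces of higher rank. Main Theorem \ref{M1} follows from Theorems \ref{T:nu} and \ref{T:symp}, and Main Theorem \ref{M2} from Theorems \ref{T:metric} and \ref{T:para}. Section 4 treats semisimple spaces, first of higher rank and then of rank one. Main Theorem \ref{M3} follows from Theorems \ref{T:nu}, \ref{T:indef} and \ref{T:one}.

\section{The Space of Oriented Geodesics of a Symmetric Space}

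\subsection{Tensor fields on $L(M)$}

The group $K$ is connected and $\fk=[\fp,\fp]$. We write the points of $SM$ as $gv$, with $g\in G$ and $v\in\Sigma$. The geodesic flow is $gv\mapsto g\exp(tv)v$, and $\Gamma$ denotes its generator. An element $X\in\fg$ generates a vector field $X^*$ on $SM$. The centralizers of $v$ in $G$ and $K$ are $G_v$ and $K_v$, with Lie algebras $\fg_v$ and $\fk_v$.

A \emph{tensor field on $L(M)$} is a flow-invariant section of a tensor bundle of $\J=T(SM)/\R\Gamma$. Thus a closed 2-form on $L(M)$ is a closed 2-form $\Omega$ on $SM$ with $\iota_\Gamma\Omega=0$. An \emph{equivariant diffeomorphism} is a $G$-equivariant diffeomorphism of $SM$ preserving $\R\Gamma$.

The fibre $\J_v$ is the space of normal Jacobi fields $Y$ along the geodesic of $v$. We identify it with $v^\perp\oplus v^\perp$ through $(x,y)=(Y(0),Y'(0))$. Parallel transport along this geodesic is induced by $\exp tv$, and in a parallel frame the flow acts by $e^{tN_v}$, where
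\[
N_v(x,y)=(y,-R_vx),\qquad R_v=-(\ad v)^2|_{\fp}.
\]
If $T$ is a tensor field on $L(M)$, the tensor $T(g,v)=g^{-1}\cdot T_{gv}$ on $\J_v$ therefore satisfies
\begin{equation}\label{flow}
T(g\exp tv,v)=e^{tN_v}\cdot T(g,v).
\end{equation}
In particular, if $T$ is invariant then $T_v$ is annihilated by $N_v$ and by $\fk_v$.

\subsection{Cartan subspaces and roots}

We recall the standard structure theory \cite{He,KR,OM}. A \emph{Cartan subspace} is a maximal abelian subspace $\fa\subset\fp$ consisting of $\ad$-semisimple elements; it has dimension $r$. The non-zero weights of $\fa$ on $\fg^\C$ form a root system, possibly non-reduced, on which complex conjugation acts by $\alpha\mapsto\bar\alpha$. The metric on $\fa^\C$ is non-degenerate and invariant under the Weyl group $W$. If $\fm$ is the centralizer of $\fa$ in $\fk$, then
\[
\fp^\C=\fa^\C+\sum_{\alpha>0}\fp_\alpha,\qquad
\fk^\C=\fm^\C+\sum_{\alpha>0}\fk_\alpha,\qquad
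\fk_\alpha+\fp_\alpha=\fg_\alpha+\fg_{-\alpha}.
\]
For $v\in\fa$, the map $\ad v$ interchanges $\fk_\alpha$ and $\fp_\alpha$ bijectively if $\alpha(v)\neq0$, and vanishes on them otherwise. On $\fp_\alpha$ we have $R_v=-\alpha(v)^2$.

A vector is \emph{regular} if it lies in a Cartan subspace $\fa$ and no root vanishes on it. Then $K\cdot\fa$ is a neighbourhood of it. Regular vectors are dense in $\fp$.

If $M$ is Riemannian, the Cartan subspaces are conjugate under $K$ and cover $\fp$, and $\ker R_v$ is the union of those containing $v$. The roots of the non-compact factors are real, those of the compact factors are imaginary, and we regard $\fp_\alpha$ as a real space.

Put $\Sa=\Sigma\cap\fa$ and $\fa_v=\fa\cap v^\perp=T_v\Sa$. If $\fa$ contains a positive definite plane, $\Sa$ is connected. Let $h_\alpha\in\fa^\C$ be the coroot of $\alpha$.

\begin{Lem}\label{L:walls}
If $\bar\alpha\ne\pm\alpha$, the real plane $\Pi_\alpha=\{\zeta h_\alpha+\bar\zeta h_{\bar\alpha}:\zeta\in\C\}$ has signature $(1,1)$. If $\fa$ contains a positive definite plane, every root vanishes at some point of $\Sa$.
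\end{Lem}

\begin{proof}
The square of $\zeta h_\alpha+\bar\zeta h_{\bar\alpha}$ is
$2\,\mathrm{Re}\,(\zeta^2\la h_\alpha,h_\alpha\ra)+2|\zeta|^2\la h_\alpha,h_{\bar\alpha}\ra$.
The number $4\la h_\alpha,h_{\bar\alpha}\ra^2/|\la h_\alpha,h_\alpha\ra|^2$ is the product of the Cartan integers of two non-proportional roots, so it is at most $3$. Hence the square takes both signs.

If $\bar\alpha\ne\pm\alpha$, the kernel of $\alpha$ in $\fa$ is $\Pi_\alpha^\perp$, whose positive index is one less than that of $\fa$. If $\bar\alpha=\pm\alpha$, the kernel is a hyperplane and contains a line of every plane.
\end{proof}

For $v\in\Sa$, the operator $N_v$ preserves the blocks $\fa_v\oplus\fa_v$ and $\fp_\alpha\oplus\fp_\alpha$, and its square is $\alpha(v)^2$ on the latter. The first block, extended by zero, is
\[
N_v^\fa(x,y)=(y_\fa,0),
\]
where $y_\fa$ is the orthogonal projection of $y$ to $\fa$. For regular $v$ this is the nilpotent part of $N_v$. An endomorphism $T$ of $\J_v$ which commutes with $N^\fa_v$ preserves its image, and so defines an endomorphism $A$ of $\fa_v$ by
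\begin{equation}\label{A}
T(x,0)=(Ax,0),\qquad x\in\fa_v.
\end{equation}
The canonical form is $\omega((x,y),(x',y'))=\la y,x'\ra-\la y',x\ra$. Every metric on $L(M)$ can be written as $\omega(T\cdot,\cdot)$ with $T$ invertible.

\begin{Lem}\label{L:odd}
Let $T$ be invertible and commute with $N_v^\fa$. If $A$ preserves a non-degenerate subspace of odd dimension, then $T^2\neq-1$ and $\omega(T\cdot,\cdot)$ is not symmetric.
\end{Lem}

\begin{proof}
The first claim is clear. The operator $N_v^\fa$ is skew for $\omega$, and hence for $h=\omega(T\cdot,\cdot)$. If $h$ is symmetric, then for $x\in\fa_v$ and $\xi=(0,x)$ we get $0=h(N_v^\fa\xi,\xi)=-\la Ax,x\ra$. So $A$ is skew and invertible on a non-degenerate space of odd dimension, which is impossible.
\end{proof}

\subsection{Invariant closed 2-forms}

Let $\vartheta$ be the left-invariant Maurer--Cartan form of $G$. For $F$ as in the introduction put $p=\mathrm{grad}\,F:\Sigma\to\fp$. The Hilbert form of $F$, pulled back to $G\times\Sigma$, is $\theta_F=\la p,\vartheta_\fp\ra$.

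\begin{Prop}\label{P:forms}
The invariant closed 2-forms on $L(M)$ are exactly those given at $v\in\Sigma$ by
\begin{equation}\label{Omega}
\Omega((x,y),(x',y'))=\Hess F(y,x')-\Hess F(y',x)+\beta(y,y')-\nu_v([x,x']).
\end{equation}
Here $F$ is $K$-invariant and homogeneous of degree one, $\beta$ is a closed $K$-invariant 2-form on $\Sigma$, and $\nu:\Sigma\to\fk^*$ is a $K$-equivariant map such that
\begin{equation}\label{nu}
\iota_{Z^*}\beta=-d\,\nu(Z)\quad(Z\in\fk),\qquad \nu_v([v,\fp])=0.
\end{equation}
The form $\Omega$ determines $\beta$ and $\nu$, and it determines $F$ modulo invariant linear functions.
\end{Prop}

\begin{proof}
We first show that $\Omega$ has an equivariant moment map $\mu:SM\to\fg^*$, so that
\[
\iota_{X^*}\Omega=-d\,\mu(X),\qquad \Omega(X^*,Y^*)=-\mu([X,Y]).
\]
For semisimple $\fg$ this is the usual consequence of $H^1(\fg)=H^2(\fg)=0$. Otherwise $M$ is Riemannian with $n\ge3$, so $SM$ is simply connected and the closed forms $\iota_{X^*}\Omega$ are exact. The obstruction to equivariance is the class of the constant cocycle $\Omega(X^*,Y^*)+\mu([X,Y])$. Since $\fg$ is reductive, this class is determined by its restriction to the centre, which lies in $\fp$. For a central unit vector $X$ we have $X^*=\Gamma$ at the point $X\in\Sigma$. So the restriction vanishes.

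Restrict $\mu$ to $\Sigma$ and put $\beta=\Omega|_\Sigma$. The pull-back of $\Omega$ to $G\times\Sigma$ is $d(\mu(\vartheta))+\beta$. Indeed both forms are $G$-invariant, and on $(X,y),(X',y')\in\fg\oplus v^\perp$ both take the value
\begin{equation}\label{up}
(\partial_y\mu)(X')-(\partial_{y'}\mu)(X)-\mu([X,X'])+\beta(y,y').
\end{equation}

Conversely, take any $K$-equivariant map $\mu=\la p,\cdot\ra+\nu:\Sigma\to\fp^*+\fk^*$ and any closed $K$-invariant $\beta$. The form $d(\mu(\vartheta))+\beta$ is invariant under $(g,v)\mapsto(gk,k^{-1}v)$. Its contraction with the generator $(Z,-[Z,v])$ is $-d\,\nu(Z)-\iota_{Z^*}\beta$. So it descends to $SM$ exactly when the first condition in (\ref{nu}) holds.

The field $\Gamma$ lifts to $(v,0)$. By (\ref{up}) it lies in the kernel exactly when
\[
\la dp,v\ra=0,\qquad \la p,[v,\fk]\ra=0,\qquad \nu_v([v,\fp])=0 .
\]
The first equation says that $p$ is the gradient of the homogeneous extension of $F(v)=\la p(v),v\ra$. The second then follows from the $K$-invariance of $F$. Now (\ref{up}) becomes (\ref{Omega}). The last assertion follows from (\ref{Omega}), (\ref{nu}) and $\fk=[\fp,\fp]$.
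\end{proof}

The term $\nu$ accounts for the second closed form on $L(H^3)$ and on $L(\C H^m)$. It disappears in higher rank.

\begin{Th}\label{T:nu}
If $s\geq2$, the invariant closed 2-forms on $L(M)$ are the forms $\omega_F+\hat\beta$ with $\beta$ closed and basic. Such a form is symplectic if and only if $\Hess F$ is non-degenerate on $v^\perp$ for all $v\in\Sigma$.
\end{Th}

\begin{proof}
By Proposition \ref{P:forms} it suffices to show that $\nu=0$. The criterion for non-degeneracy then follows from the block triangular shape of (\ref{Omega}).

Let $\fa$ be any Cartan subspace. For regular $v\in\Sa$, the space $[v,\fp]=[\fa,\fp]$ is complementary to $\fm$ in $\fk$. By (\ref{nu}) and continuity, $\nu_v$ annihilates $[\fa,\fp]$ for all $v\in\Sa$. For $Z\in\fm$ the field $Z^*$ vanishes along $\Sa$, and so does $d\,\nu(Z)$. Hence \emph{$\nu$ is locally constant on $\Sa$}.

Now choose $\fa$ containing a positive definite plane. Then $\nu$ has a constant value $\lambda$ on $\Sa$. By equivariance, $\lambda$ is invariant under $\fk_v$ for every $v\in\Sa$. These subalgebras span $\fk$, because $\fk_v^\C$ contains $\fm$ and, by Lemma \ref{L:walls}, contains any given $\fk_\alpha$ for suitable $v$. So $\lambda$ is $K$-invariant. It therefore annihilates $[K\cdot\fa,\fp]$, which spans $\fk$. Thus $\lambda=0$. In the Riemannian case $\Sigma=K\cdot\Sa$, and the proof is complete.

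For semisimple $\fg$, identify $\fk^*$ with $\fk$ by the Killing form of $\fg$. By the statement in italics, near each regular vector $\nu$ takes values in one $K$-orbit. The characteristic polynomial of $\ad\nu_v$ is thus smooth in $v$ and locally constant on a dense open set, so it is constant. As $\nu$ vanishes somewhere, every $\nu_v$ is nilpotent. For regular $v$, equation (\ref{nu}) and equivariance place $\nu_v$ in the centre of $\fg_v$. This centre lies in a Cartan subalgebra, so $\nu_v$ is also semisimple. Hence $\nu=0$.
\end{proof}

\section{Riemannian Symmetric Spaces of Higher Rank}

In this section $M$ is Riemannian and $r\ge2$. So $\Sa$ is a connected sphere which meets the kernel of every root.

\subsection{Symplectic structures}

We use Michor's theorem on polar actions \cite{Mi} in the following form: in every degree, restriction is an isomorphism from the basic forms on $\Sigma$ to the $W$-invariant forms on $\Sa$. Together with Theorem \ref{T:nu} and Proposition \ref{P:forms}, this gives part i) of Main Theorem \ref{M1}.

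\begin{Th}\label{T:symp}
\begin{enumerate}
\item[i)] $\Hess F$ is non-degenerate on every $v^\perp$ if and only if $\pm F+\ell$ is a Finsler metric for some sign and some invariant linear function $\ell$.
\item[ii)] Every invariant symplectic form is equivalent to $\omega_F$ with $F$ a Finsler metric.
\item[iii)] For invariant Finsler metrics $F,F'$, the forms $\omega_F$ and $\omega_{F'}$ are equivalent if and only if $F-F'$ is linear.
\end{enumerate}
\end{Th}

\begin{proof}
i) Suppose that the Hessian is non-degenerate. Then $p:\Sigma\to\fp$ is an immersion with unit normal $v$ and second fundamental form $-\Hess F$. This form is definite at a point where $|p|$ is largest, and so everywhere. After a change of sign, $F$ is therefore the support function of a $K$-invariant convex body with boundary $p(\Sigma)$. The centroid $c$ is an interior point fixed by $K$. So $F-\la c,\cdot\ra$ is positive, and is a Finsler metric. The converse is clear.

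ii) Let $\omega_F+\hat\beta$ be symplectic. Since $W$ contains a reflection, the sphere $\Sa$ has no non-zero $W$-invariant cohomology class of degree two. So $\beta|_{\Sa}$ has a $W$-invariant primitive. By Michor's theorem, $\beta=d\eta$ for a basic 1-form $\eta$. Define a smooth $K$-equivariant map $u:\Sigma\to\fp$ by
\[
u(v)\in v^\perp,\qquad \Hess F(u(v),y)=\eta(y)\quad (y\in v^\perp).
\]
For regular $v\in\Sa$, both $p(v)$ and the vector dual to $\eta_v$ are orthogonal to $[\fk,v]=\fa^\perp$. Hence $p(\Sa)\subset\fa$, the differential $dp$ preserves $\fa_v$, and $u(\Sa)\subset\fa$. It follows that $[u(v),v]=0$ and that $p(v)$ is orthogonal to the $\fp$-component of $[u(v),\fg]$, for all $v\in\Sigma$.

The map $\Phi(g,v)=(g\exp u(v),v)$ thus induces a $G$-equivariant diffeomorphism of $SM$ which commutes with the flow and preserves $\hat\beta$. Since $\Phi^*\vartheta\equiv\vartheta+du$ modulo $[u,\fg]$,
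\[
\Phi^*\theta_F=\theta_F+\la p,du\ra=\theta_F+d\la p,u\ra-\eta .
\]
Therefore $\Phi^*(\omega_F+\hat\beta)=\omega_F$. Finally, reversing the orientation of geodesics takes $\omega_{-F}$ to $\omega_{\check F}$, where $\check F(v)=F(-v)$. This removes the sign in i).

iii) Linear functions do not affect $\omega_F$. Conversely, let $\Phi^*\omega_{F'}=\omega_F$ with $\Phi$ equivariant. Identify $\fg^*$ with $\fg$ by an invariant form which extends the metric and makes $\fk$ orthogonal to $\fp$. The moment maps are $\mu(gv)=\Ad_gp(v)$ and $\mu'(gv)=\Ad_gp'(v)$. The difference $\mu'\circ\Phi-\mu$ is constant and fixed by $G$, so it is central. After adding an invariant linear function to $F$ we may assume that it is zero. Then $\mu$ and $\mu'$ have the same image.

Elements of $\fa$ which are conjugate under $G$ are conjugate under $W$. (For compatible orderings a closed chamber of $\fa$ lies in a closed chamber of a Cartan subalgebra, and the latter meets each orbit at most once.) Hence $p(\Sigma)=p'(\Sigma)$. The functions $F$ and $F'$ are both the support function of this set, so they agree.
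\end{proof}

\subsection{Metrics and complex structures}

Let $\Lambda$ be as in Main Theorem \ref{M2}. For $v\in\Sa$ write
\[
N_v=N_v^\fa+N_v^h+N_v^e,
\]
where $N_v^h$ and $N_v^e$ are the sums of the blocks of the real and of the imaginary roots. The three operators commute and are continuous on $\Sa$. For regular $v$, the last two are semisimple, with real and imaginary eigenvalues respectively.

\begin{Lem}\label{L:rec}
Let $T$ be a continuous $\Lambda$-invariant tensor field on $L(M)$, let $\fa$ be any Cartan subspace, and let $(g,v)\in G\times\Sa$.
\begin{enumerate}
\item[i)] $T(g,v)$ is annihilated by $N_v^\fa$ and $N_v^h$.
\item[ii)] If $T$ is a field of endomorphisms and $\alpha(v)=0$, the endomorphism $A$ defined by $T(g,v)$ in (\ref{A}) preserves the hyperplane $\fa_v\cap\ker\alpha$.
\end{enumerate}
\end{Lem}

\begin{proof}
i) The norm of $T$ for the Sasaki metric is a continuous $\Lambda$-invariant function on $SM$. For almost every $gv$, the tensor (\ref{flow}) therefore stays bounded along a sequence $t\to+\infty$ and along a sequence $t\to-\infty$. This is trivial for $\Lambda=G$, and follows from Poincar\'e recurrence otherwise. The map $G\times\Sa\to SM$ is open where $v$ is regular. So the pairs $(g,v)$ with this property and with $v$ regular are dense, and it suffices to treat them.

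Decompose $T(g,v)=\sum T_c$ into eigenvectors of $N_v^h$, with eigenvalues $c\in\R$. The group $e^{tN_v^e}$ is bounded. So each $e^{ct}e^{tN_v^\fa}\cdot T_c$ is bounded along both sequences. Since $e^{tN_v^\fa}\cdot T_c$ is a polynomial in $t$, we get $T_c=0$ for $c\ne0$ and $N_v^\fa\cdot T_0=0$.

ii) For $0\ne x\in\fp_\alpha$, the space $\fa'=\ker\alpha+\R x$ is abelian of dimension $r$. So it is another Cartan subspace through $v$. By i), $T(g,v)$ preserves both $\fa_v\oplus0$ and $\fa'_v\oplus0$, and hence their intersection.
\end{proof}

The second part of the next theorem is a higher rank analogue of Kanai's tensorial ergodicity \cite{Ka}.

\begin{Th}\label{T:metric}
\begin{enumerate}
\item[i)] $L(M)$ has no continuous $\Lambda$-invariant pseudo-Riemannian metric or almost complex structure.
\item[ii)] If $M$ is of non-compact type and $\Lambda\subset G$ is a lattice, every continuous $\Lambda$-invariant tensor field on $L(M)$ is $G$-invariant.
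\end{enumerate}
\end{Th}

\begin{proof}
i) As $M$ is not flat, there are a root $\alpha$ and a point $v\in\Sa$ with $\alpha(v)=0$. By Lemma \ref{L:rec}, $A$ preserves Euclidean spaces of dimensions $r-1$ and $r-2$. One of these numbers is odd, so Lemma \ref{L:odd} applies.

ii) Here $N_v^e=0$. By Lemma \ref{L:rec} and (\ref{flow}), the continuous function $g\mapsto T(g,v)$ on $\Lambda\backslash G$ is invariant under $\exp\R v$. For regular $v$ this subgroup has unbounded projection to every simple factor of $G$. By Moore's theorem \cite{Mo}, such a subgroup acts ergodically on $\Lambda\backslash G$. So $T(g,v)$ is independent of $g$ for regular $v$, and by continuity for all $v$.
\end{proof}

\subsection{Para-complex structures}

Let $T$ be a continuous $\Lambda$-invariant field of endomorphisms with $T^2=1$, and let $D^\pm\subset\J$ be its eigenbundles.

\begin{Lem}\label{L:sign}
After replacing $T$ by $-T$ if necessary, the following hold at every unit vector $v$ of $M$:
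\begin{equation}\label{star}
(\ker R_v\cap v^\perp)\oplus0\subset D^+_v,\qquad (x,y)\in D^-_v\ \Longrightarrow\ y\perp\ker R_v .
\end{equation}
\end{Lem}

\begin{proof}
For fixed $g$, the endomorphisms $A$ form a continuous involution of $T\Sa=TS^{r-1}$. We claim that $A=\pm1$. For $r=2$ this is obvious. For odd $r$ it holds because the tangent bundle of an even-dimensional sphere has non-zero Euler class, and so does not split.

Let $r\ge4$ be even. By Lemma \ref{L:rec}, $A$ preserves the tangent bundle of the equator $\Sa\cap\ker\alpha$. The equator has even dimension, so we may assume that $A=1$ on that bundle. The $(-1)$-eigenbundle of $A$ is then either zero or a line field transverse to the equator. In the second case, over a closed hemisphere it is spanned by a nowhere vanishing vector field transverse to the connected boundary. This contradicts the Poincar\'e--Hopf theorem, and the claim follows.

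The sign does not depend on $g$, as $G$ is connected. So we may assume $A=1$ for all Cartan subspaces at all points of $M$. Since $\ker R_v$ is the union of the Cartan subspaces $\fa\ni v$, the first assertion follows. If $(x,y)\in D_v^-$, then $(y_\fa,0)=N_v^\fa(x,y)$ lies in $D_v^-\cap D_v^+=0$ for each such $\fa$. This is the second assertion.
\end{proof}

\begin{Th}\label{T:para}
Every continuous $\Lambda$-invariant field of endomorphisms on $L(M)$ with $T^2=1$ equals $\pm1$.
\end{Th}

\begin{proof}
Normalize $T$ as in Lemma \ref{L:sign}. We show that the rank $d$ of $D^-$ is zero.

\emph{Suppose that $M$ is not compact.} For generic $v\in\Sa$ the eigenspaces of $(N_v^h)^2$ are the spaces $V\oplus V$, where
\[
V=\fp_\alpha\quad(\alpha\text{ real})\qquad\text{or}\qquad V=\fa_v+\sum_{\alpha\text{ imaginary}}\fp_\alpha .
\]
By Lemma \ref{L:rec} and continuity, $T$ preserves these spaces all along $\Sa$. So $D^-|_{\Sa}$ is a sum of subbundles of the bundles $V\oplus V$. Each $V$ lies in $\ker R_v$ for some $v\in\Sa$: in the first case take $\alpha(v)=0$, and in the second take $v$ orthogonal to the compact factor of $M$. At that point (\ref{star}) gives $D_v^-\cap(V\oplus V)=0$. Hence all the subbundles have rank zero.

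\emph{Suppose that $M$ is compact}, and that $d>0$. The map $\rho(gv)=\Ad_gv$ is flow-invariant, and $d\rho_v(x,y)=[x,v]+y$. By (\ref{star}), $d\rho$ is injective on $D^-$ and maps $D_v^-$ into $[\fg,v]$; here we use $(\ker R_v)^\perp=[\fk,v]$. So
\[
f:SM\to \mathrm{Gr}_d(\fg),\qquad f(w)=d\rho(D_w^-),
\]
is continuous and flow-invariant, and $f(w)$ is tangent to the adjoint orbit at $\rho(w)$.

For a dense set of $v\in\Sa$, the subgroup $\exp\R v$ is dense in the torus $\exp\fa$. By continuity, $f(g\exp(x)v)=f(gv)$ for all $x\in\fa$ and all $v\in\Sa$. As $\fa$ is arbitrary, this holds for all $x\in\fp$ commuting with $v$. The group $G_v$ is connected, so it is generated by these elements $\exp x$ and by $K_v$. Thus $g\mapsto f(gv)$ factors through the orbit $G/G_v$, and defines a subbundle $E_v$ of rank $d$ of its tangent bundle.

The orbit is simply connected and has positive Euler characteristic. The Euler class of $E_v$ is a factor of that of the orbit. So it is a non-zero element of $H^d(G/G_v;\R)$.

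Let $C\supset\exp\fa$ be a maximal torus of $G$. By Borel's theorem \cite{Bo}, for a closed connected subgroup $U\supset C$, pull-back identifies $H^*(G/U;\R)$ with the invariants in $H^*(G/C;\R)$ of the Weyl group of $U$. The maps $G/C\to\mathrm{Gr}_d(\fg)$, $gC\mapsto f(gv)$, for $v\in\Sa$, are all homotopic. So the Euler classes of the $E_v$ pull back, up to sign, to one class $e\ne0$ in $H^d(G/C;\R)$. This class is invariant under the Weyl group of every $G_v$.

Since $r\geq2$, each root of $(G,C)$ vanishes at some $v\in\Sa$, and its reflection then lies in the Weyl group of $G_v$. So $e$ is invariant under the whole Weyl group of $G$. Borel's theorem with $U=G$ gives $e=0$, a contradiction.
\end{proof}

\section{Semisimple Symmetric Spaces of Any Signature}

\subsection{Spaces of higher rank}

Let $G$ be semisimple. The kernel of a root need no longer be a hyperplane of $\fa$, and it need not contain a spacelike vector. The following lemma deals with both difficulties.

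\begin{Lem}\label{L:real}
Let $r\ge3$ be odd and let $\Sa\neq\emptyset$. Then some root with $\bar\alpha=\pm\alpha$ vanishes at a point of $\Sa$.
\end{Lem}

\begin{proof}
Call a root \emph{pure} if $\bar\alpha=\pm\alpha$. Let $\sigma$ be an involution of a root system of odd rank which sends no root to its negative. Then $\sigma$ fixes a regular vector, so it permutes a set of simple roots and fixes one of them. In particular, every conjugation-invariant root system of odd rank contains a pure root.

Suppose that conjugation interchanges two irreducible components, and let $\gamma$ be a root in one of them. Since $r$ is odd, some other component is invariant and of odd rank. It contains a pure root $\alpha$. Then $\Pi_\gamma\subset\ker\alpha$, and $\Pi_\gamma$ contains a spacelike vector by Lemma \ref{L:walls}.

Suppose next that every component is invariant. We claim that there are two non-proportional pure roots. If not, take a pure root and let $\sigma$ be plus or minus conjugation, so that $\sigma$ fixes it. Then $\sigma$ sends no root to its negative. So it permutes a set of simple roots, fixes one of them, and fixes the highest root of each component. These roots can all be proportional only if $r=1$. This proves the claim.

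The kernels of two such roots are the fixed hyperplanes of orthogonal reflections of $\fa$, so they are non-degenerate. If neither contained a spacelike vector, $\fa$ would have signature $(1,r-1)$ and both normals would be spacelike. The product of the reflections would be a non-trivial hyperbolic rotation of the plane spanned by the normals. This is impossible, since $W$ is finite.
\end{proof}

\begin{Th}\label{T:indef}
\begin{enumerate}
\item[i)] If $r\ge2$, then $L(M)$ has no invariant pseudo-Riemannian metric or almost complex structure.
\item[ii)] If $s\ge2$ and $M$ has no negative definite factor, then $L(M)$ has no invariant almost para-complex structure.
\end{enumerate}
\end{Th}

\begin{proof}
Choose $\fa$ of positive index $s$. It meets $\Sigma$, since regular vectors are dense. Let $T$ be an invariant field of endomorphisms. For regular $v\in\Sa$, $T_v$ commutes with the nilpotent part $N_v^\fa$ of $N_v$, and by continuity this holds on all of $\Sa$. So $A$ is defined. If $\alpha(v)=0$, then $T_v$ also commutes with $\fk_\alpha\subset\fk_v^\C$.

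i) If $r$ is even, apply Lemma \ref{L:odd} to $\fa_v$. If $r$ is odd, take $\alpha$ and $v$ from Lemma \ref{L:real}. The vectors of $\fa_v$ annihilated by $\fk_\alpha$ form the space $\fa_v\cap\ker\alpha$. It is non-degenerate, has dimension $r-2$ and is preserved by $A$. Again Lemma \ref{L:odd} applies.

ii) Let $T^2=1$. For generic $v\in\Sa$, the spaces $\fp_\alpha\oplus\fp_\alpha$ are eigenspaces of $N_v^2$. So $T_v$ preserves them for all $v\in\Sa$.

Given $\alpha$, Lemma \ref{L:walls} provides $v\in\Sa$ with $\alpha(v)=0$. For any such $v$, let $x\in\fa_v$ be any eigenvector of $A$ with $\alpha(x)\ne0$, and let $\e_\alpha$ be its eigenvalue. Since $[\fk_\alpha,x]=\fp_\alpha$, we have $T_v=\e_\alpha$ on $\fp_\alpha\oplus0$. This space is both the kernel and the image of $N_v$ in $\fp_\alpha\oplus\fp_\alpha$. So the involution $T_v$ equals $\e_\alpha$ on $\fp_\alpha\oplus\fp_\alpha$, and by connectedness this holds on all of $\Sa$. In particular $\e_\alpha$ does not depend on the choices made. It is the same for proportional roots, and for conjugate roots.

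Let $\alpha,\gamma$ be non-proportional roots with $\gamma(h_\alpha)<0$. Then $[\fg_\alpha,\fg_\gamma]\neq0$, so $[\fk_\alpha,\fp_\gamma]$ has a non-zero component in $\fp_{\alpha+\gamma}$. Working at a zero of $\alpha$ we get $\e_\gamma=\e_{\alpha+\gamma}$, and by symmetry $\e_\alpha=\e_{\alpha+\gamma}$. So the sign is constant on the roots of each irreducible factor of $M$. Write $M=M_+\times M_-$ and $\fa=\fa_++\fa_-$ according to this sign.

Suppose that both factors occur. Neither is negative definite, so by the maximality of $s$ both $\fa_+$ and $\fa_-$ meet $\Sigma$. At $v\in\Sigma\cap\fa_-$ all roots of $M_+$ vanish. By the definition of $\e_\alpha$ they annihilate the $(-1)$-eigenspace of $A$, which therefore lies in $\fa_-\cap v^\perp$. So this eigenspace has dimension at most $\dim\fa_--1$. Likewise the $(+1)$-eigenspace has dimension at most $\dim\fa_+-1$. The two dimensions are constant on $\Sa$ and add up to $r-1$, a contradiction.

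Thus all the $\e_\alpha$ agree. Since $n\ge2r$, one eigenspace of $T$ has dimension at least $2(n-r)\ge n$. For an almost para-complex structure both have dimension $n-1$.
\end{proof}

Two examples show that hypotheses of this kind are needed.

\begin{Ex}\label{E1}
Let $M=M_1\times M_2$, where $M_1$ is Riemannian, $M_2$ is negative definite and $\dim M_1=\dim M_2+1$. A spacelike vector $v=(v_1,v_2)$ has $v_1\ne0$. The orthogonal complement $V$ of $v_1$ in $\fp_1$ is non-degenerate, is preserved by $R_v$, and has half the dimension of $v^\perp$. If $V'$ is its orthogonal complement in $v^\perp$, then $V\oplus V$ and $V'\oplus V'$ are the eigenspaces of an invariant almost para-complex structure. Here $s$ is the rank of $M_1$, which is arbitrary.
\end{Ex}

\begin{Ex}
Part i) does not extend to solvable $G$. Let $M$ be the product of a three-dimensional Cahen--Wallach space and a line, with signature $(1,3)$. Its curvature tensor is $\pm\phi\otimes\phi$ for a non-zero null 2-form $\phi$, whose kernel contains no vector of positive square. So for $v\in\Sigma$ the operator $R_v$ has rank one on the definite 3-space $v^\perp$, and every spacelike geodesic has two independent parallel normal Jacobi fields. The kernels form an orientable plane bundle over the contractible space $\Sigma$. Let $A_v$ be the rotation through a right angle in the kernel, extended by zero. Then $T_v=(A_v\oplus A_v)+N_v$ is invertible, is skew for $\omega$, and commutes with $N_v$. So $\omega(T\cdot,\cdot)$ is an invariant metric on $L(M)$.
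\end{Ex}

\subsection{Spaces of rank one}

Let $G$ be semisimple and $r=1$. A nilpotent element $v\in\fp$ lies in $[\fk,v]$, and so is null. Hence the semisimple part of any $v\in\Sigma$ is non-zero and spans a Cartan subspace, which must contain $v$. So all vectors of $\Sigma$ are regular and $K$ is transitive on $\Sigma$. It follows that $L(M)=G/H$, where $H=K_v\cdot\exp\R v$ has Lie algebra $\fh=\fg_v$. The centralizer of $v$ in the complex adjoint group is connected. So invariant tensor fields correspond to $\fh$-invariant tensors on $\fg/\fh$.

Let $\ft$ be the centre of $\fh$, and decompose $\fg^\C=\fh^\C+\sum_{\xi\in P}\fl_\xi$ into weight spaces of $\ft$. The algebra $\fh^\C$ is a Levi subalgebra. By \cite{Ko}, the $\fl_\xi$ are irreducible and pairwise inequivalent $\fh^\C$-modules, and $[\fl_\xi,\fl_\eta]=\fl_{\xi+\eta}$ whenever $\xi,\eta,\xi+\eta\in P$. The Killing form $B$ puts $\fl_\xi$ and $\fl_{-\xi}$ in duality. Call $Q\subset P$ \emph{closed} if $(Q+Q)\cap P\subset Q$, and put $\fl_Q=\sum_{\xi\in Q}\fl_\xi$.

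\begin{Th}\label{T:one}
The invariant structures on $L(M)$ are as follows.
\begin{enumerate}
\item[i)] The closed 2-forms are $B(t,[\cdot,\cdot])$ with $t\in\ft$. Such a form is symplectic exactly when $\xi(t)\ne0$ for all $\xi\in P$.
\item[ii)] The metrics are given by $x_\xi B$ on $\fl_\xi\times\fl_{-\xi}$, where $x_\xi=x_{-\xi}\neq0$ and $x_{\bar\xi}=\bar x_\xi$.
\item[iii)] The almost complex structures have $i$-eigenspace $\fl_Q$, where $P=Q\sqcup\bar Q$. They are integrable exactly when $Q$ is closed.
\item[iv)] The almost para-complex structures have $(+1)$-eigenspace $\fl_Q$, where $\bar Q=Q$ and $\dim\fl_Q=n-1$. They are integrable exactly when $Q$ and $P\setminus Q$ are closed.
\item[v)] A structure in iii) or iv) is compatible with one, and then with every, invariant symplectic form exactly when $P=Q\sqcup-Q$.
\end{enumerate}
The resulting numbers are those of Table \ref{tab}.
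\end{Th}

\begin{proof}
The value at $v$ of the equivariant moment map is fixed by $\fh$, so it corresponds under $B$ to an element of $\ft$. Conversely each $B(t,[\cdot,\cdot])$ is invariant and closed, and it equals $\xi(t)B$ on $\fl_\xi\times\fl_{-\xi}$. This proves i). Schur's lemma gives ii) and the descriptions in iii) and iv). The distribution defined by $\fl_Q$ is involutive exactly when $\fh^\C+\fl_Q$ is a subalgebra, that is, when $Q$ is closed. Compatibility means that both eigenspaces are isotropic, which gives v).

It remains to count. The pair $(\fg^\C,\fh^\C)$ depends only on the type of $M$, so it can be read off from the compact case:
\[
\begin{array}{c|c|c|c}
\text{type}&\fh^\C&P&\dim\fl_\xi\\ \hline
S^n,\ n\neq3&\C+\mathfrak{so}_{n-1}&\pm a&n-1\\
S^3&\C^2&\pm a,\ \pm b&1,\ 1\\
\C P^m&\C^2+\mathfrak{sl}_{m-1}&\pm a,\ \pm b,\ \pm c\quad(c=a+b)&m-1,\ m-1,\ 1\\
\mathbb HP^m&\C+\mathfrak{sp}_1+\mathfrak{sp}_{m-1}&\pm a,\ \pm2a&4m-4,\ 3\\
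\mathbb OP^2&\C+\mathfrak{so}_7&\pm a,\ \pm2a&8,\ 7
\end{array}
\]
The closed 2-forms have $\dim\ft$ parameters and the metrics have $|P|/2$.

The number $a(v)$ is imaginary for $\e=+$ and real for $\e=-$. So $\bar a=-\e a$ when $\dim\ft=1$. When $\dim\ft=2$, we have $\ft=\R v+\R z$ with $z\in\fk$, and $a(v)=b(v)$, $a(z)=-b(z)$. The element $z$ generates $\mathfrak{so}(v^\perp)$ in type $S^3$. In type $\C P^m$ it is a scalar on the 2-plane on which the matrix $v$ acts and on its complement, imaginary for $\mathfrak{su}_{j,m+1-j}$ and real for $\mathfrak{sl}_{m+1}(\R)$. So $a(z)$ is imaginary for $\delta=+$ and real for $\delta=-$. Hence $(\bar a,\bar b)$ equals
\[
(-a,-b),\quad(-b,-a),\quad(b,a),\quad(a,b)
\]
for $(\e,\delta)=(+,+),\ (+,-),\ (-,+),\ (-,-)$ respectively. A change of sign of the structure replaces $Q$ by its complement, and we list one set from each such pair.

\emph{Type $S^n$, $n\ne3$.} The only set is $\{a\}$. It gives a complex structure for $\e=+$ and a para-complex structure for $\e=-$.

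\emph{Types $\mathbb HP^m$ and $\mathbb OP^2$.} Since $\dim\fl_a$ is even and $\dim\fl_{2a}$ is odd, the only sets with $\dim\fl_Q=n-1$ are $\{a,2a\}$ and $\{a,-2a\}$. They give almost complex structures for $\e=+$ and almost para-complex structures for $\e=-$. Both satisfy v), and only the first is closed.

\emph{Type $S^3$.} All sets are closed. The candidates are $\{a,b\}$, $\{a,-b\}$ and $\{a,-a\}$, and the first two satisfy v). For $(+,+)$, $(+,-)$ and $(-,+)$, respectively, the third, second and first is para-complex, while the other two are complex. For $(-,-)$ all three are para-complex.

\emph{Type $\C P^m$.} The sets with $\dim\fl_Q=2m-1$ are
\begin{gather*}
Q_1=\{c,a,b\},\qquad Q_2=\{c,a,-b\},\qquad Q_3=\{c,-a,b\},\\
Q_4=\{c,-a,-b\},\qquad Q_5=\{c,a,-a\},\qquad Q_6=\{c,b,-b\},
\end{gather*}
together, when $m=2$, with the four sets $\{c,-c,\xi\}$. Only $Q_1,Q_2,Q_3$ are closed, and these satisfy v). For $(+,+)$ the sets $Q_1,\dots,Q_4$ are almost complex, and for $(+,-)$ the sets $Q_1,Q_4,Q_5,Q_6$ are. For $(-,+)$ the sets $Q_1,Q_4$ are almost para-complex, and for $(-,-)$ all the sets are. No other combination satisfies iii) or iv).
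\end{proof}

\end{document}
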